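\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of the Recovery Threshold for Planted Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disjoint cycles covering $\delta n$ unknown vertices are added to an Erd\H{o}s--R\'enyi graph $\cG(n,\lambda/n)$. Gaudio, Sandon, Xu and Yang proved that almost all of their edges can be recovered, in polynomial time, when $\lambda<(\sqrt{2\delta}+\sqrt{1-\delta})^{-2}$, and that no estimator can do so when the inequality is reversed. We give a short proof of the whole theorem. Below the threshold, one binomial sum shows that a largest $2$-regular subgraph, which a matching algorithm finds, makes $O(1)$ errors in expectation. Above the threshold, a change of measure shows that it suffices to count solutions that are allowed to miss a few edges, and these can be assembled greedily. The proof uses no generating functions, branching processes or sprinkling.
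\end{abstract}

\section{Introduction}

A structure planted in a sparse random graph can be hard to locate even when its presence is obvious, because pieces of it combine with noise edges to form convincing substitutes. The noise level at which this begins was determined for perfect matchings by Ding, Wu, Xu and Yang~\cite{DWXY}, and for spanning $k$-regular graphs by Gaudio, Sandon, Xu and Yang~\cite{factor}. The latter authors then treated cycles that cover an unknown part of the vertex set~\cite{cycles}. Their theorem is the subject of this paper.

We identify a graph on $[n]$ with its edge set, and write $V(H)$ for the set of vertices that $H$ touches. We call $H$ \emph{$2$-regular} if every vertex of $V(H)$ has degree $2$, in which case $|H|=|V(H)|$.

\begin{definition}[Planted cycles model~\cite{cycles}]
Fix $\lambda>0$ and $\delta\in(0,1]$, and put $m=\lfloor\delta n\rfloor$ and $p=\lambda/n$. Let $\cH$ be the family of $2$-regular graphs on $[n]$ with $m$ edges. Draw $H^*$ uniformly from $\cH$ and, independently, $G_0\sim\cG(n,p)$. The observed graph is $G=G_0\cup H^*$.
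\end{definition}

Edges of $H^*$ are called \emph{planted}, and we write $V=V(H^*)$. An estimator is a possibly randomized map from $G$ to a set $\hat H$ of vertex pairs. It achieves \emph{almost exact recovery} if $\E|\hat H\sd H^*|=o(m)$ as $n\to\infty$.

\subsection{Main results}

Let
\[
\lambda_c=\frac{1}{(\sqrt{2\delta}+\sqrt{1-\delta})^2}.
\]

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1]$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] If $\lambda<\lambda_c$, a polynomial-time estimator satisfies $\E\bigl[|\hat H\sd H^*|\bigm| H^*\bigr]=O(1)$, uniformly in $H^*$. In particular it achieves almost exact recovery.
\item[(ii)] If $\lambda>\lambda_c$, there is $\rho>0$ such that $\PP(|\hat H\sd H^*|\le\rho n)\le e^{-\Omega(n)}$, uniformly over all estimators. In particular almost exact recovery is impossible.
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite{cycles}, with somewhat better bounds. The efficient estimator there is shown to make $o(n)$ errors, and the probability in (ii) is bounded there by $n^{-\Omega(\log n)}$. Apart from elementary estimates, we rely on two classical results: Janson's inequality and Edmonds' weighted matching algorithm.

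\begin{remark}\label{rem:single}
As in~\cite{cycles}, both parts remain true when $H^*$ is conditioned to be one cycle. See Appendix~\ref{app}.
\end{remark}

\subsection{Proof ideas and earlier work}

The only previous proof that we know is the original one. For achievability, it splits $H\sd H^*$ into circuits and controls the unbalanced ones with a bivariate generating function. For impossibility, it grows trees by a history-dependent branching process and joins them through reserved edges, following the sprinkling method of~\cite{DWXY,factor}. Its algorithm is a greedy search with a separate error analysis. We replace all three arguments.

\paragraph{Counting by degrees.}
We count the possible sets $H\setminus H^*$ through their degree sequences, extending the pairing count used for spanning factors in~\cite{factor}. Individual circuits play no role, and the threshold comes from the inequality
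\begin{equation}\label{eq:square}
\sum_{k=0}^t\binom tk^2x^ky^{t-k}\le\Bigl(\sum_{k=0}^t\binom tk x^{k/2}y^{(t-k)/2}\Bigr)^2=(\sqrt x+\sqrt y)^{2t}\qquad(x,y\ge0).
\end{equation}

\paragraph{Near-solutions in place of sprinkling.}
Most of the original converse is spent on finding long cycles inside $G$. We find only paths of bounded length, and join them by arbitrary vertex pairs, whether or not these are edges of $G$. This produces members of $\cH$ that are \emph{nearly} contained in $G$. Markov's inequality under $\cG(n,p)$ shows that having many of them already rules out recovery. With paths of length proportional to $r$, each missing edge costs a factor polynomial in $r$, while each path gains a factor exponential in $r$.

The change of measure is the planting trick of Achlioptas and Coja-Oghlan~\cite{AC}, used for subgraph recovery by Mossel et al.~\cite{MNSSZ}. Restricting it to an event that is typical under planting and rare under the null also appears in Villani and Yang~\cite[Section~3.3]{VY}, who apply it to degree statistics. Our contribution is the choice of the event. Building paths from balanced blocks of a fixed size is an idea of~\cite{cycles}, and extracting many disjoint paths from moment estimates appears in~\cite{DWXY}.

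\paragraph{A matching algorithm.}
Our count covers every $2$-regular subgraph with \emph{at least} $m$ edges, so the estimator may output a largest one. This is a weighted matching problem, by a standard gadget in the style of Tutte~\cite{Tutte}; see for instance~\cite{DKL} for such a reduction. For $\delta=1$, the use of a factor algorithm is noted in~\cite{factor}.

\subsection{Organization}
Section~\ref{sec:possible} shows that below the threshold every large $2$-regular subgraph is close to $H^*$. Section~\ref{sec:impossible} proves part (ii) of Theorem~\ref{thm:main}. Section~\ref{sec:alg} gives the algorithm and completes part (i), and Section~\ref{sec:discussion} discusses the critical point. Throughout, $n$ is sufficiently large and $0^0=1$.

\section{Counting degree sequences and possibility of recovery}\label{sec:possible}

\begin{lemma}\label{lem:count}
Fix $H^*\in\cH$ and $t\ge1$. As $H$ ranges over the $2$-regular graphs on $[n]$ with $|H|\ge m$ and $|H\setminus H^*|=t$, the set $H\setminus H^*$ takes at most $(\sqrt{2m}+\sqrt{n-m})^{2t}$ values.
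\end{lemma}

\begin{proof}
Let $d$ be the degree sequence of $H\setminus H^*$, and let $R=H^*\setminus H$. Since $|H|\ge m$, we have $|R|\le t$. Orient each cycle of $H^*$. For each $v\in V\cap V(H)$ whose outgoing edge lies in $R$, follow $H^*$ from $v$ until the next visit to $V(H)$, and call this walk an \emph{arc}. The arcs are edge-disjoint, lie in $R$, and have distinct starting vertices. Let $k$ be their number.

Every $v\in V$ occurs exactly $d(v)$ times as an end of an arc. Indeed, if $v\notin V(H)$ both numbers are zero, and if $v\in V(H)$ both equal the degree of $v$ in $R$. Hence $\sum_{v\in V}d(v)=2k$. Outside $V$ we have $d(v)\in\{0,2\}$, so exactly $t-k$ vertices outside $V$ have $d(v)=2$.

It follows that $d$ is determined by three choices: the starting vertices of the arcs; their lengths, which are $k$ positive integers with sum at most $t$; and the $t-k$ outside vertices. These can be made in at most $\binom mk\binom tk\binom{n-m}{t-k}$ ways.

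A simple graph with degree sequence $d$ arises from $\prod_v d(v)!\ge2^{t-k}$ of the $(2t-1)!!\le 2^tt!$ pairings of the half-edges. So there are at most $2^kt!$ such graphs, and the total count is at most
\begin{equation}\label{eq:count}
\sum_{k=0}^t\binom mk\binom tk\binom{n-m}{t-k}2^kt!\le\sum_{k=0}^t\binom tk^2(2m)^k(n-m)^{t-k}.
\end{equation}
Now apply~\eqref{eq:square}.
\end{proof}

\begin{theorem}\label{thm:possible}
Let $\lambda<\lambda_c$, and let $M$ be the maximum of $|H\sd H^*|$ over all $2$-regular $H\subseteq G$ with $|H|\ge m$. Then $\E[M\mid H^*]=O(1)$, uniformly in $H^*$.
\end{theorem}

\begin{proof}
Each such $H$ satisfies $|H\sd H^*|\le2|H\setminus H^*|$ and $H\setminus H^*\subseteq G_0$. By Lemma~\ref{lem:count}, the probability that one of them has $|H\setminus H^*|=t$ is at most $\theta_n^t$, where
\[
\theta_n=p\,(\sqrt{2m}+\sqrt{n-m})^2\longrightarrow\lambda/\lambda_c<1.
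\]
Therefore $\E[M\mid H^*]\le\sum_{t\ge1}2t\,\theta_n^t=O(1)$.
\end{proof}

\section{Counting near-solutions to prove impossibility of recovery}\label{sec:impossible}

In this section we assume $\lambda>\lambda_c$ and prove Theorem~\ref{thm:main}(ii). We will twice use the standard fact that, for $0<x\le N$, a set of size at most $N$ has at most $(eN/x)^x$ subsets of size at most $x$.

For a graph $g$ on $[n]$, count its \emph{near-solutions} by
\[
Y_j(g)=\bigl|\{H\in\cH:\ |H\setminus g|\le j\}\bigr|.
\]

\begin{lemma}\label{lem:near}
There is a constant $\eta\in(0,\delta)$ such that, for $j=\lfloor\eta n\rfloor$, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:near}
Y_j(G)\ge e^j\binom mj p^{-j}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By conditioning on its internal randomness, we may assume that the estimator is deterministic. Let $\cE$ be the set of graphs that satisfy~\eqref{eq:near} and have at most $(1+\lambda)n$ edges. Lemma~\ref{lem:near} and the Chernoff bound for $|G_0|$ give $\PP(G\notin\cE)\le e^{-\Omega(n)}$.

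Let $\Q$ be the law of $\cG(n,p)$. A union bound over the choice of $m-j$ edges of $H$ gives $\E_\Q Y_j\le|\cH|\binom mjp^{m-j}$. By Markov's inequality,
\[
\Q(\cE)\le e^{-j}\,|\cH|\,p^m.
\]
On the other hand, the definition of the model says that
\[
\PP(H^*=H,\ G=g)=\frac{\mathbf 1\{H\subseteq g\}\,\Q(g)}{|\cH|\,p^m}\qquad(H\in\cH).
\]
Given $g$, a subgraph $H\subseteq g$ is determined by the set $(H\sd\hat H(g))\cap g$. So for $g\in\cE$ and $\rho\in(0,1)$, at most $(e(1+\lambda)/\rho)^{\rho n}$ subgraphs $H\subseteq g$ satisfy $|H\sd\hat H(g)|\le\rho n$. Summing over these pairs $(H,g)$,
\[
\PP\bigl(|\hat H\sd H^*|\le\rho n,\ G\in\cE\bigr)
\le\Bigl(\frac{e(1+\lambda)}{\rho}\Bigr)^{\rho n}\frac{\Q(\cE)}{|\cH|\,p^m}
\le\Bigl(\frac{e(1+\lambda)}{\rho}\Bigr)^{\rho n}e^{-j}.
\]
This is $e^{-\Omega(n)}$ once $\rho$ is small enough that $\rho\log(e(1+\lambda)/\rho)\le\eta/2$.
\end{proof}

It remains to prove Lemma~\ref{lem:near}. We define a family of short paths in Section~\ref{sec:chains}, show in Section~\ref{sec:analysis} that many of them avoid any small vertex set, and join them into near-solutions in Section~\ref{sec:join}.

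\subsection{Chain construction}\label{sec:chains}

Put $\alpha=2\delta\lambda$ and $\beta=(1-\delta)\lambda$, so that $(\sqrt\alpha+\sqrt\beta)^2=\lambda/\lambda_c>1$. Set $w(0)=\beta$ and $w(a)=\alpha$ for $a\ge1$. The \emph{weight} of a sequence $(a_i)$ of nonnegative integers is $\prod_iw(a_i)$.

A \emph{block} is a sequence of $s$ nonnegative integers with sum $s$. The number of blocks with $k$ positive entries is $\binom sk\binom{s-1}{k-1}\ge\binom{s-1}{k-1}^2$. By Cauchy--Schwarz, the total weight $c$ of all blocks satisfies
\[
c\ge\sum_{k=1}^s\binom{s-1}{k-1}^2\alpha^k\beta^{s-k}
\ge\frac1s\Bigl(\sum_{k=1}^s\binom{s-1}{k-1}\alpha^{k/2}\beta^{(s-k)/2}\Bigr)^2
=\frac\alpha s\Bigl(\frac{\lambda}{\lambda_c}\Bigr)^{s-1}.
\]
Fix $s\ge2$ so large that $c\ge2$. This is the only place where $\lambda>\lambda_c$ is needed.

Next let $r$ be a large constant, and put
\[
t=rs,\qquad\eps=r^{-4}.
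\]
A \emph{pattern} is a concatenation of $r$ blocks. It has $t$ entries with sum $t$, and the patterns have total weight $c^r$. Below, the constants $K_1,K_2$ depend only on $\lambda,\delta,s$, whereas asymptotic notation refers to $n\to\infty$ with $r$ fixed.

Call a cycle of $H^*$ \emph{short} if it has length at most $2s$, and \emph{long} otherwise. If more than $\eps n$ vertices lie on short cycles, then $H^*$ has more than $\eps n/(2s)$ cycles. By Lemma~\ref{lem:cycles} in the appendix, this has probability $e^{-\Omega(n)}$. For the rest of the section we condition on an $H^*$ with at most $\eps n$ vertices on short cycles. Distances are measured in $H^*$, in which the vertices outside $V$ are isolated.

\begin{definition}
A \emph{piece} of length $0$ is a vertex outside $V$. A piece of length $a\in\{1,\dots,s\}$ is a directed path with $a$ edges in a long cycle of $H^*$, in either direction. The first and last vertices of a piece are its \emph{entry} and \emph{exit}.

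A \emph{chain} is a sequence of $t$ pieces, pairwise at distance greater than $s$, whose lengths form a pattern. Its \emph{links} are the $t-1$ vertex pairs joining the exit of one piece to the entry of the next. The chain is \emph{present} if all its links belong to $G_0$.
\end{definition}

The links of a chain are distinct and unplanted, and each chain is present with probability $p^{t-1}$. There are $n-m$ pieces of length $0$ and at most $2m$ of each positive length. So the number $N_a$ of pieces of length $a$ satisfies
\begin{equation}\label{eq:Na}
pN_a\le w(a)+o(1).
\end{equation}

\subsection{Analysis of the chains}\label{sec:analysis}

We use Janson's inequality~\cite{Janson}, \cite[Theorem~2.14]{JLR} in the following form. Let $(A_i)$ be a finite family of nonempty sets of vertex pairs, with repetitions allowed. Let $X$ be the number of indices $i$ with $A_i\subseteq G_0$, and let $\mu=\E X$. Then
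\begin{equation}\label{eq:janson}
\PP(X\le\mu/2)\le\exp\Bigl(-\frac{\mu^2}{8\bar\Delta}\Bigr),
\qquad
\bar\Delta=\sum_{(i,i'):\,A_i\cap A_{i'}\ne\emptyset}\PP(A_i\cup A_{i'}\subseteq G_0),
\end{equation}
where the sum is over ordered pairs and includes $i=i'$. The next lemma controls $\bar\Delta$.

\begin{lemma}\label{lem:overlap}
For a chain $P$, let $D(P)=\sum_{P'}p^{\#\{\text{links of $P'$ that are not links of $P$}\}}$, summed over all chains $P'$ that share a link with $P$. Then $D(P)\le K_1r^3c^r$.
\end{lemma}

\begin{proof}
Write $P'=(\pi_1,\dots,\pi_t)$, so that its $i$th link joins $\pi_i$ to $\pi_{i+1}$. Group the chains $P'$ by the set $J$ of indices of shared links, and let $I=J\cup(J+1)$ index the pieces at these links.

Suppose that $J$ is not an interval, so that $|I|\ge|J|+2$. A piece indexed by $I$ contains a vertex of $P$, so it has $O(1)$ possible values. Every other piece has $O(n)$. These $P'$ therefore contribute $O(n^{t-|I|}p^{t-1-|J|})=O(1/n)$.

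Now suppose that $J=\{i_0,\dots,i_1-1\}$, so that $I=\{i_0,\dots,i_1\}$. There are at most $t^2$ such intervals, and at most $2t$ choices for link $i_0$ together with its direction. We claim that this choice determines all the shared links and all $\pi_i$ with $i_0<i<i_1$.

Indeed, suppose that link $i-1$ and its direction are known. It ends at the entry of $\pi_i$, which lies in some piece $\pi$ of $P$. Link $i$ is also shared, so the exit of $\pi_i$ lies in $P$. The exit is within distance $s$ of the entry, so it too lies in $\pi$. Hence link $i$ is the other link of $P$ at $\pi$, and $\pi_i$ has the same ends as $\pi$. Two vertices of a long cycle are joined in $H^*$ by at most one path of length at most $s$. Thus $\pi_i$ is $\pi$ traversed from the known entry, and the claim follows by induction.

Each of $\pi_{i_0}$ and $\pi_{i_1}$ now has a known end, and hence at most $2s$ possible values. There remain $t-|I|$ pieces and equally many unshared links. By~\eqref{eq:Na}, they contribute at most
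\[
\sum\ \prod_{i\notin I}\bigl(w(a_i)+o(1)\bigr),
\]
summed over the patterns $(a_i)$ that agree with the lengths already chosen on $I$. This sum factors over the $r$ blocks. A block inside $I$ gives a factor of at most $1$, and a block disjoint from $I$ gives $c+o(1)$. There are at most two other blocks, and each gives at most $(1+\beta+s\alpha)^s+o(1)$. Altogether,
\[
D(P)\le t^2\cdot2t\cdot(2s)^2\,(1+\beta+s\alpha)^{2s}\,c^r+o(1)\le K_1r^3c^r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:supply}
If $r$ is large enough, then with probability $1-e^{-\Omega(n)}$ every set $S$ of at most $\eps n$ vertices is avoided by at least $c^r/(4p)$ present chains.
\end{lemma}

\begin{proof}
Fix $S$, let $X$ be the number of present chains that avoid $S$, and let $\mu=\E X$. To bound $\mu$ from below, fix a pattern and choose the pieces in order. At each step, only $O(1)$ pieces are within distance $s$ of the earlier ones. So a piece of positive length can be chosen in at least $2(m-\eps n)-2(s+1)\eps n-O(1)$ ways, and a piece of length $0$ in at least $(1-\delta)n-\eps n-O(1)$ ways. In both cases a piece of length $a$ has at least $(1-K_2\eps)w(a)/p$ choices; this is trivial when $w(a)=0$. Since $\eps t=s/r^3$, for large $r$ we obtain
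\[
\mu\ge(1-K_2\eps)^t\,c^rp^{-t}\cdot p^{t-1}\ge\frac{c^r}{2p}.
\]
By Lemma~\ref{lem:overlap}, $\bar\Delta\le\mu K_1r^3c^r$. So~\eqref{eq:janson} gives
\[
\PP\Bigl(X<\frac{c^r}{4p}\Bigr)\le\exp\Bigl(-\frac{\mu}{8K_1r^3c^r}\Bigr)\le\exp\Bigl(-\frac{n}{16\lambda K_1r^3}\Bigr).
\]
The number of sets $S$ is at most $(e/\eps)^{\eps n}=\exp\bigl((1+4\log r)\,n/r^4\bigr)$. For large $r$, a union bound finishes the proof.
\end{proof}

\subsection{Cycle construction by greedy choice}\label{sec:join}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Let $\eta=\eps/(4t)=1/(4sr^5)$. Fix $r$ so large that Lemma~\ref{lem:supply} applies, $\eta<\delta$, and $c^r\eta\ge16e^2$. Assume that the conclusion of Lemma~\ref{lem:supply} holds.

Choose present chains $P_1,\dots,P_j$ one at a time, each avoiding the set $S$ of vertices within distance $1$ of the earlier chains. A chain has $2t$ vertices, and at most $2t$ other vertices are adjacent to them in $H^*$. Hence $|S|\le4tj\le\eps n$ at every step, and there are at least $(c^r/(4p))^j$ sequences $(P_1,\dots,P_j)$.

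Given such a sequence, join the last vertex of each chain to the first vertex of the next, cyclically, \emph{whether or not these $j$ pairs are edges of $G$}. The pieces, links and joining pairs form a cycle $\Gamma$. Its $jt$ pieces are pairwise disjoint and nonadjacent in $H^*$, so $\Gamma$ has $jt$ planted and $jt$ unplanted edges.

Let $H=H^*\sd\Gamma$. In passing from $H^*$ to $H$, an interior vertex of a piece loses both its edges, an end of a piece of positive length exchanges one edge, and a piece of length $0$ gains two edges. So $H$ is $2$-regular with $m$ edges. Only the joining pairs can be missing from $G$, so $H$ is counted by $Y_j(G)$.

The graph $H$ determines $\Gamma=H\sd H^*$. Deleting the unplanted edges of $\Gamma$ leaves the pieces, so $\Gamma$, a starting vertex and a direction determine the sequence. Each $H$ therefore arises from at most $2n$ sequences. Since $\binom mj\le(en/j)^j\le(2e/\eta)^j$, we conclude that
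\[
Y_j(G)\ge\frac1{2n}\Bigl(\frac{c^r}{4p}\Bigr)^j
\ge\frac{2^j}{2n}\,e^j\Bigl(\frac{2e}{\eta}\Bigr)^jp^{-j}
\ge e^j\binom mjp^{-j}.\qedhere
\]
\end{proof}

\section{An efficient estimator via matching}\label{sec:alg}

We use Edmonds' theorem~\cite{Edmonds} that a minimum-cost perfect matching in a graph with integer edge costs can be found in polynomial time, whenever a perfect matching exists.

\begin{lemma}\label{lem:alg}
In any graph $G$ on $[n]$, a $2$-regular subgraph with the largest number of edges can be found in polynomial time.
\end{lemma}

\begin{proof}
Build an auxiliary graph as follows. For each vertex $v$, create nodes $v_1,v_2$ joined by an edge of cost $1$. For each edge $e=uv$ of $G$, create nodes $e_u,e_v$ and the five edges $e_ue_v$, $e_uu_1$, $e_uu_2$, $e_vv_1$, $e_vv_2$, all of cost $0$.

Given a perfect matching, let $H$ consist of the edges $e=uv$ for which $e_ue_v$ is not used. The degree of $v$ in $H$ is the number of $v_1,v_2$ that are matched to nodes of the form $e_v$. This is $0$ if $v_1v_2$ is used, and $2$ otherwise. So $H$ is $2$-regular and the matching has cost $n-|H|$. Conversely, every $2$-regular $H\subseteq G$, including the empty one, arises in this way. A minimum-cost perfect matching therefore yields a largest $H$.
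\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\hat H$ be the subgraph given by Lemma~\ref{lem:alg}. Since $H^*\subseteq G$, we have $|\hat H|\ge m$, and Theorem~\ref{thm:possible} applies.
\end{proof}

The estimator needs neither $\lambda$ nor $\delta$, and its running time is polynomial on every input.

\section{Discussion}\label{sec:discussion}

The same estimator achieves almost exact recovery at $\lambda=\lambda_c$. To see this, apply $\binom Nk\le\frac{N^k}{k!}e^{-k(k-1)/(2n)}$, valid for $N\le n$, to $\binom mk$ and $\binom{n-m}{t-k}$ in~\eqref{eq:count}. This improves Lemma~\ref{lem:count} by a factor $e^{-t(t-2)/(4n)}$. At $\lambda=\lambda_c$ we have $\theta_n=1+O(1/n)$, so $\theta_n^t=O(1)$ for $t\le n$. Summing over $t\ge4\sqrt{n\log n}$ then shows that $\E|\hat H\sd H^*|=O(\sqrt{n\log n})$.

Above the threshold, we have made no attempt to optimize $\rho$. Our argument also does not address the question, raised in~\cite{cycles}, of whether partial recovery is possible there when $\delta<1$.

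\appendix
\section{Number of cycles and the single-cycle model}\label{app}

The following count is essentially the one in~\cite{cycles}.

\begin{lemma}\label{lem:cycles}
Let $\kappa$ be the number of cycles of $H^*$. Then $\PP(\kappa\ge x)\le2m\,2^{-x}$ for all $x$, and $\PP(\kappa=1)\ge1/m$.
\end{lemma}

\begin{proof}
Condition on $V$. Orienting the cycles turns a $2$-regular graph with vertex set $V$ and $\kappa$ cycles into $2^\kappa$ permutations of $V$, and different graphs give different permutations. So the sum of $2^\kappa$ over these graphs is at most $m!$, and in particular there are at most $m!/2$ of them. Exactly $(m-1)!/2$ of them are single cycles. Hence $\PP(\kappa=1)\ge1/m$ and $\E\,2^\kappa\le2m$. Markov's inequality gives the tail bound.
\end{proof}

Remark~\ref{rem:single} follows. Part (i) of Theorem~\ref{thm:main} holds for each fixed $H^*$, and conditioning on $\kappa=1$ multiplies the probability in part (ii) by at most $m$.

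\end{document}
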